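\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\ff}{\mathbf f}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\textbf{Two-component CH system and its\\ multi-stream extension:\\
Complete Inverse Scattering, Global Solutions\\ and Solitons\\}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the inverse scattering problem for the two-component Camassa--Holm system CH2, and for its extension to any number of densities drifting at different speeds relative to the fluid. For Schwartz data with positive densities the scattering map is a bijection onto an explicit set. This set consists of one arbitrary reflection coefficient of KdV type for each component, together with arbitrary eigenvalues in the spectral gaps and their norming constants. No smallness, genericity or non-resonance is assumed. The inverse map is given by a Riemann--Hilbert problem with one unknown phase for each density. It follows that all solutions are global and that every finite set of speeds outside the continuous spectrum is carried by smooth multi-soliton solutions.
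\end{abstract}

\tableofcontents

\section{Introduction}

{\bf Purpose of the paper:}\\
Holm and Ivanov \cite{HI} formulated the inverse scattering transform (IST) for CH2 as a Riemann--Hilbert problem (RHP). Here we determine exactly which scattering data occur and prove that the transform can be inverted for all of them. We do so for a system with any number of components, whose two-component case is CH2.

\subsection{CH2 system}

The CH2 system \cite{OR,CLZ,CI} is
\begin{equation}\label{CH2}
q_t+uq_x+2qu_x+\rho\rho_x=0,\qquad \rho_t+(u\rho)_x=0,\qquad q=u-u_{xx}+\omega .
\end{equation}
In shallow water theory $u$ decays and $\rho$ tends to a positive constant as $|x|\to\infty$. The spectral problem is a Schr\"odinger equation whose potential is quadratic in the spectral parameter.

Starting from a given solution, \cite{HI} derives singular integral equations for the Jost functions and a parametric formula for the solution. The solvability of these equations and the range of the scattering map are not established there. The closest other results are the following.
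\begin{itemize}
\item Inverse scattering for quadratic pencils with constant leading coefficient was studied in \cite{JJ,Ka,SS,Km}, and on the half-line in \cite{HM}.
\item Eckhardt \cite{E} and Eckhardt and Kostenko \cite{EK1,EK2} constructed bijective spectral transforms for conservative solutions of (\ref{CH2}). Their coefficients are rough, but must decay at one end of the line at least. This excludes a positive depth at both ends.
\item Multi-soliton solutions of (\ref{CH2}) were found by a direct method in \cite{Ma}. Global existence for $\rho>0$ is known from estimates along characteristics \cite{CI,GY}.
\end{itemize}

\subsection{From CH2 to the multi-stream system}

Fix $N\ge0$, distinct real numbers $v_0=0,v_1,\dots,v_N$, positive numbers $r_0,\dots,r_N$ and $\omega\in\RR$. Consider the Lax pair
\begin{align}
\Psi_{xx}&=Q\Psi,\qquad Q=\frac{h}{4z},\qquad h=z-2q+\sum_{j=0}^N\frac{\rho_j^2}{v_j-z},\label{L1}\\
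\Psi_t&=-(z+u)\Psi_x+\tfrac12u_x\Psi,\label{L2}
\end{align}
with $q=u-u_{xx}+\omega$. Its compatibility condition $h_t+(z+u)h_x+2u_xh=2zu_{xxx}$ is the {\bfi multi-stream system}
\begin{equation}\label{MS}
q_t+uq_x+2qu_x+\sum_{j=0}^N\rho_j\rho_{j,x}=0,\qquad
\rho_{j,t}+\big((u+v_j)\rho_j\big)_x=0 .
\end{equation}
It has $N+2$ components and conserves the positive energy
$\frac12\int\big(u^2+u_x^2+\sum_j(\rho_j-r_j)^2\big)dx$.
For $N=0$ it is CH2, and the spectral parameter of \cite{HI} is $\lambda=-1/(2z)$.

Spectral problems rational in $z$ go back to Antonowicz and Fordy \cite{AF}. Up to a change of variables, (\ref{MS}) is one of the BKM systems of Bolsinov, Konyaev and Matveev \cite{BKM}. These authors list the development of inverse scattering for BKM systems among their research problems \cite{BKM2}.

Let $\cP$ be the set of real $(u,\rho_0,\dots,\rho_N)$ such that $u$ and $\rho_j-r_j$ are Schwartz functions and every $\rho_j$ is positive. Let $P(z)=h^\infty(z)/(4z)$ be the limit of $Q$ as $|x|\to\infty$. The equation $P(z)=-k^2$, $k\in\RR$, has $N+2$ real branches $z(k)$. The closure of the union of their ranges is the continuous spectrum $\Sigma$.

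Let $\cD$ be the set of collections consisting of the following.
\begin{itemize}
\item For each branch, a Schwartz function $R(k)$ with $R(-k)=\overline{R(k)}$ and $|R(k)|<1$ for $k\ne0$. At $k=0$, either $|R(0)|<1$, or $R(0)=-1$ and $1-|R|^2$ has a zero of order exactly two.
\item Distinct points $z_1,\dots,z_L\in\RR\setminus\Sigma$, where $L\ge0$, and real numbers $C_n$ with $z_nC_n>0$.
\end{itemize}
The conditions on each $R$ are those familiar from KdV \cite{DT}. Nothing links the different branches to each other or to the eigenvalues. We write $\kappa=\sqrt P$.

\paragraph{Theorem.}{\itshape Let $N\ge0$.
\begin{itemize}
\item[(a)] The scattering map of (\ref{L1}) is a bijection from $\cP$ onto $\cD$.
\item[(b)] For all data in $\cD$ there is exactly one continuous function $\delta:\RR\to\RR^{N+1}$ with $\delta(+\infty)=0$ such that the problem ${\rm RH}(x,\delta(x))$ of \S\ref{prelim} is solvable for all $x$. The solution $(f,g)$ is unique, and with $\gamma=fg$ the inverse map is
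\begin{equation}\label{rec}
u(x)=\lim_{z\to\infty}z\big(\gamma(x,z)-1\big),\qquad \rho_j(x)=\frac{r_j}{\gamma(x,v_j)} .
\end{equation}
\item[(c)] For all initial data in $\cP$ the system (\ref{MS}) has a unique solution in $C^1(\RR;\cP)$. It is smooth in $t$, and its scattering data are
\begin{equation}\label{evol}
R\,e^{2\kappa zt},\qquad z_n,\qquad C_n\,e^{2\kappa(z_n)z_nt}.
\end{equation}
\end{itemize}}

We know of no earlier proof of (a) and (b) even for CH2, nor of (c) for $N\ge1$. In \cite{HI} the eigenvalues come in pairs with a common value of $\kappa$. Part (a) shows that such pairing is a special case.

\paragraph{Method.} The RHP contains $N+1$ phases, which are the Lagrangian labels of the streams. They are unknown, so the problem is nonlinear. We show that the admissible phases form smooth curves, and we continue one curve across the whole line by an a priori bound. These are the new steps. The vanishing lemma combined with an index count is a standard device \cite{Z}. So is the derivation of a Lax pair from Liouville's theorem \cite{Kr}. Hankel operators were used for scattering on multi-band sets in \cite{VY}. A link between energy-dependent potentials and dressing problems of non-zero index appears in \cite{KMM}.

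\subsection*{Plan of the paper}

Section \ref{s2} sets up the scattering problem. Section \ref{s3} studies the Jost solutions near the poles of the potential and shows that the scattering data lie in $\cD$. Section \ref{s4} solves the RHP and proves the Theorem. Section \ref{s5} describes the solitons, and Section \ref{s6} lists some open problems.

\section{The scattering problem for the multi-stream system}\label{s2}

\paragraph{Outlook.} The continuous spectrum consists of $N+1$ bands. We regard the two banks of each band as a circle, on which the scattering data become smooth functions.

\subsection{The spectral problem}

The function $h^\infty$ maps the upper half-plane into itself, so $h^\infty+4k^2z=0$ has only real roots. The $N+2$ zeros of $h^\infty$ are simple and interlace with the $v_j$. We call them {\bfi thresholds}. Hence $\Sigma$ is a union of disjoint compact intervals $B_0,\dots,B_N$. The band $B_0$ joins the two thresholds adjacent to $0$. For $j\ge1$ the band $B_j$ joins $v_j$ to the next threshold in the direction away from $0$. In particular, {\it every bounded gap has an endpoint $v_j$ with $j\ge1$}.

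In $\Omega=(\CC\cup\{\infty\})\setminus\Sigma$ we choose $\Re\kappa>0$, so that $\kappa(\infty)=1/2$. On the bands $4z^2P'=z(h^\infty)'-h^\infty$ has the sign of $z$. Therefore
\begin{equation}\label{sign}
z\kappa=i|z\kappa|\quad\text{on the upper banks}.
\end{equation}

Let $w_j$ be the inverse Joukowski map of the complement of $B_j$ onto the unit disc, real on $\RR\setminus B_j$, with $w_j(\infty)=0$. It identifies the two banks of $B_j$ with a circle $\Gamma_j$. Put $\Gamma=\bigcup\Gamma_j$ and $\overline\Omega=\Omega\cup\Gamma$. Smoothness near $\Gamma_j$ always refers to the coordinate $w_j$.

A function on $\Gamma$ is {\bfi symmetric} if its values on opposite banks are complex conjugate. Let $\cO$ be the space of functions that are holomorphic in $\Omega$, smooth on $\overline\Omega$ and real on $\RR\setminus\Sigma$. Let $\cO_0$ be the subspace of those vanishing at $\infty$.

On $\Gamma$ we write $\kappa=-ik$ with $k$ real. In the coordinates $w_j$, the function $\kappa$ has simple zeros at the thresholds and simple poles at the points over the $v_j$. We call the latter the {\bfi poles}. There are two over $v_0$ and one over each other $v_j$. With $w_j=e^{i\theta}$, the conditions $P'\neq0$ and $\Re\kappa>0$ give
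\begin{equation}\label{kprime}
dk/d\theta\ge c>0 .
\end{equation}
The poles divide $\Gamma$ into $N+2$ arcs, each parametrised by $k\in\RR$. The $N+2$ reflection coefficients in $\cD$ are thus the same as one smooth symmetric function $R$ on $\Gamma$ that is {\bfi flat} at the poles, meaning that it vanishes there to infinite order.

\subsection{The Jost solutions and the reflection coefficient}

For a potential in $\cP$, define solutions of (\ref{L1}) by $\psi\sim e^{-\kappa x}$ as $x\to+\infty$ and $\varphi\sim e^{\kappa x}$ as $x\to-\infty$. By their Volterra equations they are holomorphic in $\Omega$, real on the gaps, and smooth on $\overline\Omega$ away from the poles. At $z=\infty$ they equal $e^{\mp x/2}$.

Put $W(f,g)=fg_x-f_xg$ and $a=W(\psi,\varphi)/(2\kappa)$. On $\Gamma$, away from thresholds and poles,
\begin{equation}\label{ab}
\varphi=a\bar\psi+b\psi,\qquad 2\kappa b=W(\varphi,\bar\psi),\qquad |a|^2-|b|^2=1 .
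\end{equation}
The {\bfi reflection coefficient} is $R=b/a$, so that $1-|R|^2=|a|^{-2}$.

At a threshold $\psi$ is real, and the smooth functions $2\kappa a$ and $2\kappa b$ take opposite values. If these values vanish, then $a$ and $b$ are smooth, $|a|\ge1$ and $|R|<1$. Otherwise $1/a$ has a simple zero and $R=-1$. In both cases $1/a$ and $R$ are smooth, and $R$ satisfies the threshold condition in $\cD$.

\section{Asymptotics of the Jost solutions as $|\kappa|\to\infty$}\label{s3}

\paragraph{Outlook.} Each pole is a high-frequency limit of the spectral problem. We extract the corresponding phase, and then treat the eigenvalues.

\subsection{Analyticity properties}

By interpolation, choose real polynomials $\eta_j$ in $w_0$ such that $\eta_j=1$ over $v_j$, while $\eta_j=0$ at the other poles and at $z=\infty$. For $\delta\in\RR^{N+1}$ put
\begin{equation}\label{Y}
\Delta_\delta=\sum_j\delta_j\eta_j,\qquad Y=x+\Delta_\delta .
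\end{equation}
The phases belonging to a potential are
\begin{equation}\label{delta}
\delta_j(x)=-\int_x^\infty\Big(\frac{\rho_j}{r_j}-1\Big)dx' .
\end{equation}
We show that {\it $\psi e^{\kappa Y}$ and $\varphi e^{-\kappa Y}/a$ are smooth at the poles, and that $R$ is flat there}.

Near a pole over $v_j$ use the coordinate $\zeta=1/\kappa$, $\Re\zeta\ge0$. The quotient $Q/P$ is holomorphic in $z$ near $v_j$, with value $(\rho_j/r_j)^2$ at $v_j$. Define the Liouville--Green iterates
\[
\xi_0=(Q/P)^{1/2},\qquad P\xi_{l+1}^2=Q-\xi_l^{1/2}\big(\xi_l^{-1/2}\big)_{xx}.
\]
By induction, $\xi_l-1$ is holomorphic near $v_j$ with values in the Schwartz space, $\xi_l=\rho_j/r_j$ at $v_j$, and $\xi_{l+1}-\xi_l=O(P^{-l-1})$. Let
\[
X_l=x-\int_x^\infty(\xi_l-1)\,dx',\qquad I_l=\int_\RR(\xi_l-1)\,dx' .
\]
The functions $\xi_l^{-1/2}e^{\mp\kappa X_l}$ solve the Schr\"odinger equation with potential $Q-e_l$, where $e_l=P(\xi_{l+1}^2-\xi_l^2)=O(\zeta^{2l})$ in the Schwartz space. Write
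\[
\psi=\xi_l^{-1/2}e^{-\kappa X_l}m_+,\qquad \varphi=e^{\kappa I_l}\xi_l^{-1/2}e^{\kappa X_l}m_- .
\]
Then
\[
m_+(x)=1+\int_x^\infty\frac{1-e^{-2\kappa(X_l(x')-X_l(x))}}{2\kappa\,\xi_l(x')}\,e_l(x')m_+(x')\,dx',
\]
and $m_-$ satisfies the analogous equation on $(-\infty,x)$.

The exponential in the kernel is bounded, because $X_l$ is real and increasing in $x$ at $z=v_j$, and $\kappa(z-v_j)$ is bounded. Each $\zeta$-derivative of the kernel costs at most a factor $C|\zeta|^{-2}(1+|x'-x|)$. For fixed $x$, the $i$-th $\zeta$-derivatives of $m_\pm-1$ and $\partial_xm_\pm$ are therefore $O(\zeta^{2l-2i})$. The Wronskian gives the same estimate for $ae^{-\kappa I_l}-1$. The identity $R\psi=\varphi/a-\bar\psi$ then gives it for $R$.

Finally, $X_l=Y$ at the pole, so $\kappa(X_l-Y)$ is smooth there. Since $l$ is arbitrary, the claim follows.

\subsection{The discrete spectrum}

We have seen that $a$ has no zeros near $\Gamma$, and $a(\infty)=1$. So $a$ has finitely many zeros $z_n$. At each of them $\varphi=\beta_n\psi$ decays at both ends, and
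\[
\int\big(4z_n|\psi_x|^2+h|\psi|^2\big)dx=0 .
\]
The imaginary part of this identity shows that $z_n$ is real. Next integrate the identities $\partial_xW(\psi_z,\varphi)=-Q_z\psi\varphi$ and $\partial_xW(\psi,\varphi_z)=Q_z\psi\varphi$, and use $Q_z=h_z/(4z)-Q/z$. This gives
\[
2\kappa(z_n)a'(z_n)=\beta_n\int Q_z\psi^2dx=\frac{\beta_n}{z_n}\int\big(\psi_x^2+\tfrac14h_z\psi^2\big)dx .
\]
Since $h_z\ge1$, the zero is simple, and the {\bfi norming constant} $C_n=\beta_n/a'(z_n)$ has the sign of $z_n$.

\subsection{Summary of the direct problem}\label{summary}

\paragraph{Scattering data.} The collection $(R,z_n,C_n)$ belongs to $\cD$. This defines the scattering map $\cP\to\cD$.

\paragraph{The product of the Jost solutions.} The function $\gamma=\psi\varphi/a$ equals $r_j/\rho_j$ over $v_j$. It satisfies $\gamma_{xxx}=4Q\gamma_x+2Q_x\gamma$, and near $z=\infty$ it tends to $1$ as $|x|\to\infty$. Writing $\gamma=1+\gamma_1/z+\cdots$ we find $(\gamma_1-\gamma_{1,xx})_x=q_x$, whence $\gamma_1=u$. So (\ref{rec}) holds for this $\gamma$.

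\paragraph{Time evolution.} Along a solution of (\ref{MS}), the function $\psi_t+(z+u)\psi_x-\frac12u_x\psi$ solves (\ref{L1}). By its behaviour at $+\infty$ it equals $-\kappa z\psi$. Thus $\psi e^{\kappa zt}$ solves (\ref{L2}), and likewise so does $\varphi e^{-\kappa zt}$. Wronskians and linear relations between solutions of the Lax pair are constant in time. Hence $a$ is conserved and the data evolve by (\ref{evol}).

\section{Analytic solutions and the Riemann--Hilbert Problem}\label{s4}

\paragraph{Outlook.} We now start from arbitrary data in $\cD$. We solve the RHP for large positive $x$, continue the solution to all $x$, and show that the resulting potential returns to the background as $x\to-\infty$.

\subsection{Preliminaries}\label{prelim}

\paragraph{The problem ${\rm RH}(x,\delta)$.} With $Y$ as in (\ref{Y}), find $f=Fe^{-\kappa Y}$ and $g=Ge^{\kappa Y}$ such that
\begin{itemize}
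\item[(i)] $F\in\cO$, and $G$ is of the same kind except for at most simple poles at the $z_n$;
\item[(ii)] $g=\bar f+Rf$ on $\Gamma$, and $\operatorname{Res}_{z_n}g=C_nf(z_n)$;
\item[(iii)] $F(\infty)=G(\infty)=1$.
\end{itemize}
In terms of $F$ and $G$, condition (ii) reads
\begin{equation}\label{jump}
G=p\bar F+\cR F,\qquad \operatorname{Res}_{z_n}G=c_nF(z_n),
\end{equation}
where
\[
p=e^{-2\Re(\kappa\Delta_\delta)},\qquad \cR=Re^{-2\kappa Y},\qquad c_n=C_ne^{-2\kappa(z_n)Y(z_n)}.
\]
The function $p$ is smooth and positive, because $\Delta_\delta$ is real at the poles. The function $\cR$ is smooth and flat at the poles, and $|\cR|=p|R|$.

Let $\cZ$ be the set of $(x,\delta)$ for which the problem is solvable. By Section \ref{s3}, if the data come from a potential, then $(f,g)=(\psi,\varphi/a)$ is a solution along the curve (\ref{delta}).

\paragraph{The bracket.} Let $\ff_1=(f_1,g_1)$ and $\ff_2=(f_2,g_2)$ satisfy (ii) and have the regularity and reality in (i) away from the poles and from $\infty$. Put
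\[
[\ff_1,\ff_2]=\frac{f_1g_2-g_1f_2}{2\kappa}.
\]
On $\Gamma$ this equals $(f_1\bar f_2-\bar f_1f_2)/(2\kappa)$. It is real, so it takes the same value on both banks. The residues at $z_n$ cancel. At a threshold $e$ the singularity is $O(|z-e|^{-1/2})$, hence removable. Thus {\it $[\ff_1,\ff_2]$ is holomorphic in $\CC\setminus\{v_0,\dots,v_N\}$}.

\paragraph{Positivity.} Suppose that (i) and (ii) hold, and put $\gamma=FG$. Cauchy's formula and (\ref{sign}) give
\begin{equation}\label{herg}
\frac{\gamma}{z\kappa}=\int\frac{d\sigma(\nu)}{z-\nu}.
\end{equation}
Here $\sigma$ has density $\Re\gamma/(\pi|\nu\kappa|)$ on $\Sigma$ and mass $c_nF(z_n)^2/(z_n\kappa(z_n))$ at $z_n$. By (\ref{jump}), $\Re\gamma\ge p(1-|R|)|F|^2$ on $\Gamma$. So $\sigma$ is a non-negative measure, and its total mass is $2F(\infty)G(\infty)$. We draw three conclusions.
\begin{itemize}
\item[(A)] {\it If $F(\infty)G(\infty)=0$, then $F=G=0$. In particular, ${\rm RH}(x,\delta)$ has at most one solution.}

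Indeed, $\sigma=0$ forces $F=0$ on $\Gamma$.

\item[(B)] {\it For a solution, $F$ and $G$ have together at most $N+L$ zeros in $\Omega$, counted with multiplicity. All lie in the convex hull $J$ of $\Sigma\cup\{z_n\}$.}

Every such zero is a zero of $\gamma$, since $G$ is regular at $z_n$ when $F(z_n)=0$. The right side of (\ref{herg}) has no zeros off $J$, and is strictly monotone on each interval free of $\sigma$.

\item[(C)] {\it For a solution, $\gamma=p|F|^2>0$ at the poles.}

Suppose that $F$ vanishes over $v_j$. Then so does $G$. The pair $(F,G)/(z-v_j)$ satisfies (\ref{jump}), and $\gamma/((z-v_j)^2z\kappa)=O(|z-v_j|^{-1/2})$ near $v_j$. So (\ref{herg}) holds for this pair as well, with total mass zero. This forces $F=0$, contrary to (iii).
\end{itemize}

\subsection{Solving the Riemann--Hilbert Problem}

\paragraph{Step 1. The index.} For $s\ge2$ let $H^s$ be the real Sobolev space of symmetric functions on $\Gamma$. Let $\cO^s$ and $\cO_0^s$ be the closures of $\cO$ and $\cO_0$ in $H^s$. Write $G=G_0+\sum_nc_nF(z_n)/(z-z_n)$ and define
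\[
A_{x,\delta}(F,G_0)=G-p\bar F-\cR F .
\]
This linear operator depends smoothly on $(x,\delta)$. We show that {\it it is Fredholm of index $-(N+1)$ from $\cO_0^s\times\cO^s_0$ to $H^s$}.

By Cauchy's formula $F=\sum F_j$, where $F_j$ is a real power series in $w_j$ without constant term. Decompose $G_0=\sum G_{0j}$ in the same way. Restriction of $F_j$ or $G_{0j}$ to a circle other than $\Gamma_j$ is a compact operation. So, modulo compact operators, $A_{x,\delta}$ is the direct sum over $j$ of the maps
\[
(F_j,G_{0j})\mapsto G_{0j}-p\bar F_j-\cR F_j\quad\text{on }\Gamma_j .
\]
Split the target into positive and non-positive frequencies. Hankel operators with smooth symbols are compact, so each map is triangular modulo compact operators. Its diagonal entries are the identity and a Toeplitz operator with the non-vanishing symbol $-p$. It is therefore Fredholm, and stays so when $p$ is deformed to $1$ through positive functions and $\cR$ to $0$. The final map $G_{0j}-\bar F_j$ is injective and misses only the constants, so its index is $-1$.

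The index does not depend on $s$. As $s$ grows, the dimension of the kernel cannot increase and that of the cokernel cannot decrease. Hence the kernel is independent of $s$ and consists of smooth functions. The same is true after finitely many unknowns with smooth coefficients are added, such as the values at $\infty$.

By (A), $A_{x,\delta}$ is injective on $\cO_0^s\times\cO_0^s$, and so it is bounded below. The problem is the equation
\[
A_{x,\delta}(F-1,G_0-1)=-A_{x,\delta}(1,1).
\]
Consequently, if points of $\cZ$ converge, the corresponding solutions converge in every $H^s$ to a solution. In particular $\cZ$ is closed.

\paragraph{Step 2. The phases.} Now count $\delta$ among the unknowns. At a solution, the linearisation in $(F,G_0,\delta)$ has index zero. Let $(\dot F,\dot G,\dot\delta)$ correspond to an element of its kernel. The pair
\[
\dot\ff=\big((\dot F-\kappa\Delta_{\dot\delta}F)e^{-\kappa Y},\ (\dot G+\kappa\Delta_{\dot\delta}G)e^{\kappa Y}\big)
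\]
satisfies (ii), and
\[
[\ff,\dot\ff]=\Delta_{\dot\delta}\,\gamma+\frac{F\dot G-G\dot F}{2\kappa}.
\]
This function is bounded near the $v_j$ and vanishes at $\infty$, so it is zero. Its value at $v_j$ is $\dot\delta_j\gamma(v_j)$. Hence $\dot\delta=0$ by (C), and then $\dot F=\dot G=0$ by (A). The linearisation is thus invertible. The implicit function theorem and Step 1 give:
\begin{itemize}
\item[(D)] {\it $\cZ$ is closed. Near each of its points it is the graph of a smooth function $\delta(x)$, along which $(F,G_0)$ is smooth in $x$ with values in every $H^s$.}
\end{itemize}
We call a continuous graph in $\cZ$ over an interval a {\bfi branch}. By (D), two branches over the same interval that meet must coincide.

\paragraph{Step 3. The solution for large positive $x$.} The coefficient of $w_j^n$ in the Fourier series of $\cR$ on $\Gamma_j$ is the real number
\[
\cR_{jn}=\frac1{2\pi}\int Re^{-2\kappa\Delta_\delta}\,e^{i(2xk-n\theta)}\,d\theta .
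\]
For $n\le cx$, (\ref{kprime}) shows that the derivative of the phase is at least $c'(x+|n|)$. We integrate by parts repeatedly. The poles of $k$ and of its derivatives are absorbed by the flatness of $R$, and we obtain $\cR_{jn}=O((x+|n|)^{-\infty})$. The remaining coefficients are bounded.

Put $S_j=\sum_{n\ge1}\cR_{jn}w_j^n$. On $\Gamma_j$ it differs from $\cR$ by $O(x^{-\infty})$. On the other circles $|w_j|<1$, so it is $O(x^{-\infty})$ there. Hence $S=\sum S_j$ belongs to $\cO_0$ and $\cR-S=O(x^{-\infty})$ in every $H^s$. The numbers $c_n$ are exponentially small. With the new unknown $G_1=G_0-SF$ the problem becomes
\begin{equation}\label{pert}
G_1-p\bar F+\mathcal E_{x,\delta}F=0,\qquad F,G_1\in1+\cO^s_0,\qquad \|\mathcal E_{x,\delta}\|=O(x^{-\infty}).
\end{equation}
The estimate is locally uniform in $\delta$. It also holds for all derivatives in $x$ and $\delta$, since these only replace $R$ by other flat functions.

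Equation (\ref{pert}) with $\mathcal E=0$ is the {\bfi free problem}, whose data are $R=0$ and $L=0$. It has the solution $F=G_1=1$, $\delta=0$, where the linearisation is invertible by Step 2. By the lower bound of Step 1, any solution of (\ref{pert}) with $\delta$ small and $x$ large is close to $(1,1)$. The implicit function theorem now gives (E) below. The convergence argument of Step 1, applied to (\ref{pert}), gives (F).
\begin{itemize}
\item[(E)] {\it There is $\varepsilon>0$ such that for all large $x$ exactly one $\delta$ with $|\delta|<\varepsilon$ has $(x,\delta)\in\cZ$. These points form a branch on which $\delta$ and $F-1$ are $O(x^{-\infty})$, together with all their $x$-derivatives.}
\item[(F)] {\it If a sequence of points of $\cZ$ has $x\to+\infty$ and $\delta\to\delta^*$, then the free problem is solvable at $\delta^*$.}
\end{itemize}
The maximal continuation of the branch in (E) is the {\bfi principal branch}. Let $(x_*,\infty)$ be its interval.

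\paragraph{Step 4. The spectral problem.} Along a branch, the $x$-derivatives of $\ff$ satisfy (ii). The bracket
\[
[\ff,\ff_x]=Y_x\gamma+\frac{FG_x-GF_x}{2\kappa}
\]
is bounded near the $v_j$ and equals $1$ at $\infty$. So it is identically $1$, that is,
\begin{equation}\label{wr}
W(f,g)=2\kappa,\qquad (1+\delta_j')\,\gamma(v_j)=1 .
\end{equation}
Differentiation gives $[\ff,\ff_{xx}]=0$. Hence $\ff_{xx}=Q\ff$ with $Q=[\ff_{xx},\ff_x]$. This function is holomorphic off the $v_j$, real on the real axis and equal to $1/4$ at $\infty$. Near $v_j$,
\[
Q=PY_x^3\gamma+O(\kappa)=(1+\delta_j')^2P+O(\kappa).
\]
So $Q$ is rational and has the form (\ref{L1}), with smooth real $q$ and with
\[
\rho_j=r_j(1+\delta_j')=r_j/\gamma(v_j)>0 .
\]
The coefficients of $Q=f_{xx}/f$ are linear combinations of its values at finitely many non-real points. On the principal branch, (E) therefore shows that $q-\omega$ and $\rho_j-r_j$ decay rapidly with all derivatives as $x\to+\infty$, and that $f\sim e^{-\kappa x}$ there.

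\paragraph{Step 5. The phases stay bounded.} On $\Gamma$ we have $W(f,\bar f)=W(f,g)=2\kappa$. So $F$ can vanish on $\Gamma$ only at thresholds, and at most to first order. Moreover
\begin{equation}\label{ratio}
1-|R|\le|g/f|\le1+|R| ,
\end{equation}
so $G$ also vanishes on $\Gamma$ only at thresholds, and to finite order.

By (B) we may define $\ell=\log(G/F)$ in the upper half-plane, with $\ell(\infty)=0$. Put
\[
\Lambda=Y+\frac{\ell}{2\kappa},\qquad\text{so that}\qquad e^{2\kappa\Lambda}=g/f .
\]
Then $\Lambda(\infty)=x$, and $\Lambda(v_j)=x+\delta_j$ by (C). We bound $\Im\Lambda$ on the real axis independently of $x$.

On the bands $\kappa$ is imaginary, and (\ref{ratio}) gives
\[
|\Im\Lambda|\le\frac{-\log(1-|R|)}{2|\kappa|}.
\]
On the gaps $\Im\Lambda=\Im\ell/(2\kappa)$. The function $\Im\ell$ vanishes outside $J$ and is piecewise constant on each gap. It jumps by $\pm\pi$ at each zero or pole of $G/F$, and by (B) there are at most $N+2L$ of these.

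Every bounded gap has an endpoint $v_j$ with $j\ge1$. There $G/F=p>0$, so $\Im\ell(v_j)\in2\pi\mathbb Z$. This number is continuous in $x$, hence constant along the branch. It follows that $|\Im\ell|\le K$ on all gaps, with $K$ independent of $x$.

On the closed upper half-plane, $\Lambda$ has only logarithmic singularities and singularities of order $|z-e|^{-1/2}|\log|z-e||$ at thresholds $e$. Cauchy's formula therefore applies:
\[
\Lambda(z)=x+\frac1\pi\int_J\frac{\Im\Lambda(\nu+i0)}{\nu-z}\,d\nu .
\]
Let $z\to v_j$ vertically, so that $|\nu-z|\ge|\nu-v_j|$. We obtain
\begin{equation}\label{bound}
|\delta_j(x)|\le\frac1{2\pi}\int_\Sigma\frac{-\log(1-|R|)}{|\kappa|\,|\nu-v_j|}\,d\nu
+\frac K{2\pi}\int_{J\setminus\Sigma}\frac{d\nu}{\kappa\,|\nu-v_j|}.
\end{equation}
Both integrals converge, because $1/\kappa=O(|\nu-v_j|^{1/2})$ near $v_j$, and at thresholds $1-|R|$ vanishes to finite order at most.

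So $\delta$ is bounded on the principal branch. If $x_*$ were finite, the branch would have a limit point $(x_*,\delta^*)\in\cZ$, and (D) would continue it beyond $x_*$. Thus {\it the principal branch is defined for all real $x$}.

\paragraph{Step 6. A transmission coefficient.} We construct $\alpha\in\RR^{N+1}$ and a function $\tau$, meromorphic in $\Omega$ and real on the gaps, with these properties:
\begin{itemize}
\item $\tau(\infty)=1$, and $|\tau|^2=1-|R|^2$ on $\Gamma$;
\item $\tau e^{\kappa\Delta_\alpha}$ is smooth and non-zero on $\overline\Omega$, except for simple poles at the $z_n$ and simple zeros at the thresholds where $R=-1$.
\end{itemize}
Let $\tau_0$ be the product of the factors $(1-w_0/w_0(z_n))^{-1}$ and of the factors $1-w_j/w_j(e)$ for those thresholds $e\in B_j$. Then $d=\frac12\log(1-|R|^2)-\log|\tau_0|$ is smooth and symmetric on $\Gamma$. We may take $\tau=\tau_0e^{E-\kappa\Delta_\alpha}$ provided that
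\[
E\in\cO_0,\qquad \Re E=d+\Re(\kappa\Delta_\alpha)\quad\text{on }\Gamma .
\]
Such an $E$ exists exactly when the harmonic extension of the right side vanishes at $\infty$ and has zero conjugate periods. These are $N+1$ linear equations for $\alpha$.

If $\alpha$ solves the homogeneous equations, with corresponding function $E$, then $E/\kappa-\Delta_\alpha$ is real on $\Gamma$. As for the bracket, it extends to an entire function. It vanishes at $\infty$, so it is zero, and its value at $v_j$ is $-\alpha_j$. Hence $\alpha=0$, and the inhomogeneous equations are solvable.

\paragraph{Step 7. The solution for large negative $x$.} Define
\[
\tilde f=g/\tau,\qquad\tilde g=\tau f,\qquad\tilde x=-x,\qquad\tilde\delta=-\delta-\alpha .
\]
From (ii) we have $\bar g-\bar Rg=|\tau|^2f$. Also $g=0$ at each threshold where $R=-1$, so $\tilde f$ is smooth there. It follows that $(\tilde f,\tilde g)$ solves ${\rm RH}(\tilde x,\tilde\delta)$ for the {\bfi reflected data}
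\[
\tilde R=-\bar R\,\tau/\bar\tau,\qquad z_n,\qquad \tilde C_n=(\operatorname{Res}_{z_n}\tau)^2/C_n .
\]
These belong to $\cD$, since $\tau/\bar\tau$ is smooth and equals $-1$ at a simple zero of the symmetric function $\tau$.

By Step 5, $\tilde\delta$ converges to some $\delta^*$ along a sequence $\tilde x\to+\infty$. By (F), the free problem has a solution $(F^*,G^*)$ at $\delta^*$. Put $\chi=F^*e^{-\kappa\Delta_{\delta^*}}$. On $\Gamma$ the product $F^*G^*=|\chi|^2$ is real, so $F^*G^*\equiv1$. Thus $F^*$ has no zeros and $|\chi|=1$ on $\Gamma$.

The pair $(\tau\chi,\alpha+\delta^*)$ therefore has the properties listed in Step 6. We use it in place of $(\tau,\alpha)$. Now $\tilde\delta\to0$ along the sequence. By (E) and (D), the reflected branch is the principal branch of the new reflected data.

The function $\tilde f$ solves the same equation as $f$. Step 4, applied to the reflected data, shows that $q-\omega$ and $\rho_j-r_j$ decay rapidly with all derivatives as $x\to-\infty$, and that $\tilde f\sim e^{\kappa x}$ there.

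\paragraph{Proof of (a) and (b).} With $u=(1-\partial_x^2)^{-1}(q-\omega)$ we have constructed a potential in $\cP$. Its Jost solutions are $\psi=f$ and $\varphi=g/\tau$, and (\ref{wr}) gives $a=1/\tau$. So its eigenvalues are exactly the $z_n$. Condition (ii) says that its reflection coefficient is $R$ and its norming constants are the $C_n$. The scattering map is onto.

Conversely, any potential with these data gives the branch (\ref{delta}), which tends to zero as $x\to+\infty$. By (E) and (D) the only such branch is the principal one. By (A) we then have $\psi=f$, which determines $Q$. The scattering map is injective. Formula (\ref{rec}) was verified in \S\ref{summary}. \hfill$\square$

\subsection{Time dependence and global solutions}

Uniqueness in (c) follows from \S\ref{summary} and injectivity. For existence, note that the data (\ref{evol}) lie in $\cD$ for every real $t$. They define a curve in $\cP$.

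\paragraph{Smoothness in time.} Steps 1--3 hold with $t$ as an additional parameter. The estimates in (E) are locally uniform in $t$ and hold for $t$-derivatives, which again only change the flat amplitude. By (D), the principal branch is then smooth in $(x,t)\in\RR^2$.

To control $x\to-\infty$, fix $t_0$ and take $\tau=1/a$ at time $t_0$. This $\tau$ has the properties of Step 6 for all $t$, since $|R|$ and the $z_n$ are constant. The reflected data depend smoothly on $t$. The reflected branch is principal at $t_0$, and by the local uniqueness in (D) it is principal for $t$ near $t_0$. So (E) applies at both ends, and the curve is smooth in the Schwartz topology.

\paragraph{The second Lax equation.} The pair $\hat\ff=(fe^{\kappa zt},ge^{-\kappa zt})$ satisfies (ii) with the initial data, and hence so does $\hat\ff_t$. The bracket
\[
V=[\hat\ff_t,\hat\ff]=(z-Y_t)\gamma+\frac{F_tG-G_tF}{2\kappa}
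\]
is bounded near the $v_j$, so it is entire. The functions $Y_t$, $F_t$ and $G_t$ vanish at $\infty$. By (\ref{rec}), $V=z+u$.

Since $[\hat\ff,\hat\ff_x]=1$, we may write $\hat\ff_t=-V\hat\ff_x+D\hat\ff$. Differentiating $[\hat\ff,\hat\ff_x]=1$ in $t$ gives $D=V_x/2$. Thus two independent solutions of (\ref{L1}) satisfy (\ref{L2}), and the compatibility condition (\ref{MS}) holds. This proves (c). \hfill$\square$

\paragraph{Remark.} The factor $z$ in the exponents of (\ref{evol}) may be replaced by any real polynomial $U(z)$. The same argument gives a global flow on $\cP$, with $V$ equal to the polynomial part of $U\gamma$. For $N=0$ these are the systems CH$(2,k)$, $k>0$, of \cite{HI2}.

\section{Reflectionless potentials and solitons}\label{s5}

Let $R=0$. By the Theorem, every choice of distinct $z_1,\dots,z_L\notin\Sigma$ and of $C_n$ with $z_nC_n>0$ gives a smooth global solution with positive densities. The function $\gamma$ is real on $\Gamma$ and has no non-real zeros, so it is rational with real zeros:
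\[
\gamma=\prod_{n=1}^L\frac{z-\mu_n(x,t)}{z-z_n}.
\]
Here a factor may cancel. Formula (\ref{rec}) becomes
\begin{equation}\label{sol}
u=\sum_{n=1}^L(z_n-\mu_n),\qquad \rho_j=r_j\prod_{n=1}^L\frac{v_j-z_n}{v_j-\mu_n}.
\end{equation}

\paragraph{Parametric form of the solutions.} The Lax pair and (\ref{wr}) imply
\[
Q\gamma^2-\tfrac12\gamma\gamma_{xx}+\tfrac14\gamma_x^2=P,\qquad \gamma_t+(z+u)\gamma_x=u_x\gamma .
\]
Evaluate these at $z=\mu_n$, in a region where the $\mu_n$ are distinct and avoid the eigenvalues and thresholds. We find
\[
\mu_{n,x}=\frac{2\epsilon_n\kappa(\mu_n)}{\gamma_z(\mu_n)},\qquad \mu_{n,t}=-(\mu_n+u)\mu_{n,x},\qquad\epsilon_n=\pm1 .
\]
The partial fraction expansion of $1/\gamma$, taken at $z_i$ and at $\infty$, gives
\[
\sum_n\frac1{\gamma_z(\mu_n)(\mu_n-z_i)}=1,\qquad \sum_n\frac1{\gamma_z(\mu_n)}=-u .
\]
Therefore
\begin{equation}\label{abel}
\sum_{n=1}^L\epsilon_n\int^{\mu_n}\frac{d\nu}{2\kappa(\nu)(\nu-z_i)}=x-z_it+\text{const},\qquad i=1,\dots,L .
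\end{equation}
Quadratures of this kind arise in the finite-dimensional reductions of \cite{BKM}. The Theorem adds that every admissible choice of eigenvalues and norming constants gives a globally regular solution, and that these are all the reflectionless solutions in $\cP$.

\paragraph{One soliton.} Let $L=1$ and $z_1=c$. Translating a potential by $x_0$ multiplies $C_1$ by $e^{2\kappa(c)x_0}$. By (\ref{evol}) and injectivity, the solution is a travelling wave of speed $c$. The formulas above reduce to
\[
u_x^2=4u^2P(c-u),\qquad \rho_j=r_j\,\frac{c-v_j}{c-v_j-u}.
\]
The velocity $u=\operatorname{Res}_c\gamma=C_1\psi(c)^2$ has the sign of $c$. At the extremum of $u$, the point $c-u$ is the threshold that bounds the interval of $\RR\setminus\Sigma$ containing $c$. For $N=0$ this is the solitary wave of CH2 \cite{CI}, which thus has a single unpaired eigenvalue. For $N\ge1$ there are $N$ further families, with speeds in the bounded gaps.

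\section{Conclusions/Discussion}\label{s6}

\paragraph{Main results of the paper.} Sections \ref{s2} and \ref{s3} gave necessary conditions on the scattering data of the multi-stream system, and Section \ref{s4} showed that they are sufficient. The IST is therefore a change of variables on the whole phase space $\cP$, and it makes the flow linear. For $N=0$ this completes the transform of \cite{HI} for CH2. For $N\ge1$ it also yields global existence for data of any size.

\paragraph{Explicit outstanding problems.} Positivity of the densities is essential in Section \ref{s3}, so data with vacuum are not covered. Our arguments also use the fact that $h$ maps the upper half-plane into itself. They do not apply to CH2 with the opposite sign of $\rho\rho_x$, or to non-real $v_j$. Finally, the limit $N\to\infty$ in (\ref{MS}) leads to a kinetic equation with a continuum of streams. It would be interesting to know how much of the transform survives in that limit.

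\end{document}
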